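\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{A short proof of Kolodner's theorem\\ on algebraic extensions of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolodner disproved a conjecture of Miasnikov, Ventura and Weil by
exhibiting a non-algebraic extension of free groups whose morphism of
core graphs stays onto under every non-degenerate homomorphism. We give
a self-contained proof of his theorem in about a page, replacing the
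original case analysis by a single conjugation.
\end{abstract}

\section{Introduction}

This note gives a short proof that algebraic extensions of free groups
are not characterized by the surjectivity of morphisms between core
graphs (the terms are recalled in \S\ref{sec:prelim}). An algebraic
extension induces a surjection of core graphs in any basis of the
ambient group, and Miasnikov, Ventura and Weil proposed the converse.

\begin{conjecture}[\cite{MVW}]\label{conj}
Let $H\leq K$ be finitely generated subgroups of a free group $F$. If
$\Gamma_X(H)\to\Gamma_X(K)$ is onto for all bases $X$ of $F$, then the
extension $H\leq K$ is algebraic.
\end{conjecture}

Parzanchevski and Puder \cite{PP} refuted this for $F$ of rank two. They
suggested two repairs: to assume that $F$ has rank at least three, or to
let $X$ range over the bases of all free extensions of $F$. Kolodner
ruled out both with the following theorem, applied to the inclusion of
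$F_{\{a,b\}}$ in a larger free group.

\begin{thm}[{\cite[Theorem 1.4]{Kol}}]\label{thm:main}
Let $H=\langle bbaba^{-1}\rangle$ and $K=\langle b,aba^{-1}\rangle$.
Then $K$ is not algebraic over $H$, yet
$\Gamma_X(\varphi(H))\to\Gamma_X(\varphi(K))$ is onto for every set $X$
and every homomorphism $\varphi\colon F_{\{a,b\}}\to F_X$.
\end{thm}

Kolodner assumes $\varphi(a),\varphi(b)\neq1$, which we will not need.
His proof introduces a category of free groups with restrictions,
decomposes its morphisms recursively, and follows the recursion through
more than forty cases and subcases. Mijares and Ventura \cite{MV}, who
went on to study such extensions, quote the theorem from \cite{Kol}, and
we know of no other proof.

Our proof rests on the factorization $bbaba^{-1}=(b)(baba^{-1})$. The
images $u,v$ of the two factors generate $\varphi(K)$, and $u^{-1}v$ is
conjugate to $u$. Conjugate the pair $u,v$ so that its total length is
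least. The cyclic word $u^{-1}v$ must cancel somewhere, and this prevents
the cyclic word $uv$ from cancelling anywhere (Lemma \ref{lem:words}).
The loop of $uv$ then runs over the whole of both generators, so it
covers the core graph (Lemma \ref{lem:graphs}).

The ingredients have precedents. Kolodner also starts from the conjugacy
of $b$ and $aba^{-1}$, which gives his eight initial cases. Lemma
\ref{lem:words} is a version for words of a standard fact about axes of
isometries of trees \cite[\S1]{CM}. Lengths of products of two elements
of equal translation length are studied in \cite{KLSS}, and first letters
are compared in a similar way in \cite{Orz}. Lemma \ref{lem:graphs} is
close to the covering criterion of \cite[\S2]{PP} and to the treatment of
conjugation in \cite[\S3.2]{Kol}. What we add is the observation that, for
the generators chosen above, these two elementary lemmas give the whole
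theorem. Both are proved here from the definitions.

\section{Preliminaries}\label{sec:prelim}

\begin{defn}[Words]
Elements of $F_X$ are identified with reduced words. We write $|w|$ for
the length of $w$, and $\|w\|$ for the least length of a conjugate of
$w$. Thus $\|w\|=|w|$ when $w$ is cyclically reduced. For $p,q\neq1$, the
product $pq$ is \emph{cyclically reduced as written} if no letter cancels
in either of the concatenations $pq$ and $qp$.
\end{defn}

We describe the core graphs of \cite{Sta,KM} by means of cosets, as in
\cite[\S1]{PP}.

\begin{defn}[Core graph]
For $H\leq F_X$, the \emph{Schreier graph} $S_X(H)$ has the cosets $Hg$
as vertices and $H$ as base point. For each vertex $Hg$ and each
$x\in X$ it has an edge from $Hg$ to $Hgx$, which reads $x$ forwards and
$x^{-1}$ backwards. From each vertex, each word is spelled by exactly one
path, and this path is \emph{reduced} (has no backtracking) iff the word
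is reduced.

The \emph{core graph} $\Gamma_X(H)$ is the union of the base point and
all reduced closed paths at it. These are the paths from the base point
which spell the elements of $H$. For $H\leq K$, the morphism
$\Gamma_X(H)\to\Gamma_X(K)$ is the restriction of the label-preserving
map $S_X(H)\to S_X(K)$ given by $Hg\mapsto Kg$.
\end{defn}

\begin{defn}[Algebraic extension]
An extension $H\leq K$ of free groups is \emph{algebraic} if the only
free factor of $K$ containing $H$ is $K$ itself.
\end{defn}

\section{Cancellation and surjectivity}\label{sec:lemmas}

\begin{lem}\label{lem:words}
Let $u,v\in F_X$ satisfy
\begin{equation}\label{eq:short}
\|u^{-1}v\|<\|u\|+\|v\|.
\end{equation}
Then there is $c\in F_X$ such that, for $p=c^{-1}uc$ and $q=c^{-1}vc$,
the product $pq$ is cyclically reduced as written.
\end{lem}

\begin{proof}
Note that \eqref{eq:short} forces $u,v\neq1$. Choose $c$ so that
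$|p|+|q|$ is minimal. If $p^{-1}q$ were cyclically reduced as written, we
would have $\|u^{-1}v\|=|p|+|q|\geq\|u\|+\|v\|$. Hence a letter cancels in
$p^{-1}q$ or in $qp^{-1}$, that is, $p$ and $q$ have the same first letter
or the same last letter. Inverting both words exchanges these two
possibilities and affects neither the minimality nor the conclusion. We
may therefore assume that $p$ and $q$ begin with the same letter
$x\in X\cup X^{-1}$.

A reduced word $w$ beginning with $x$ satisfies $|x^{-1}wx|\leq|w|$, and
the inequality is strict if $w$ ends with $x^{-1}$. By minimality,
neither $p$ nor $q$ ends with $x^{-1}$. As both begin with $x$, nothing
cancels in $pq$ or in $qp$.
\end{proof}

\begin{lem}\label{lem:graphs}
Let $u=cpc^{-1}$ and $v=cqc^{-1}$, where $c,p,q\in F_X$ and $pq$ is
cyclically reduced as written. Then
$\Gamma_X(\langle uv\rangle)\to\Gamma_X(\langle u,v\rangle)$ is onto.
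\end{lem}

\begin{proof}
Put $A=\langle uv\rangle$ and $B=\langle u,v\rangle$. Let $\gamma$ be the
path in $S_X(A)$ which starts at $Ac$ and spells $pq$. It is closed,
since $Acpq=Auvc=Ac$. We first check that it lies in $\Gamma_X(A)$. Let
$\sigma$ be a shortest (possibly empty) path from the base point to a
vertex of $\gamma$, and let $\gamma'$ be a cyclic rotation of $\gamma$
starting at that vertex. The path $\gamma'$ is reduced because $pq$ is
cyclically reduced, while $\sigma$, being shortest, is reduced and shares
no edge with $\gamma$. So $\sigma\gamma'\sigma^{-1}$ is a reduced closed
path at the base point, and $\gamma$ lies in $\Gamma_X(A)$.

Let $\Lambda\subseteq\Gamma_X(B)$ be the image of $\Gamma_X(A)$. It is
connected, and it contains the base point and the image of $\gamma$.
Since $Bcp=Bc=Bcq$, the image of $\gamma$ consists of two closed paths at
$Bc$, one spelling $p$ and the other $q$. Take a path in $\Lambda$ from
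the base point to $Bc$, and let $d$ be its label, so that
$dc^{-1}\in B$. The labels of the closed paths in $\Lambda$ at the base
point form a subgroup of $F_X$ which contains
\[
d\langle p,q\rangle d^{-1}=(dc^{-1})B(dc^{-1})^{-1}=B.
\]
A path in $\Lambda$ stays in $\Lambda$ when its backtracking is removed.
Hence $\Lambda$ contains the reduced path spelling each element of $B$
from the base point, and $\Lambda=\Gamma_X(B)$.
\end{proof}

\section{The counterexample}

\begin{thm*}[\ref{thm:main}]
Let $H=\langle bbaba^{-1}\rangle$ and $K=\langle b,aba^{-1}\rangle$.
Then $K$ is not algebraic over $H$, yet
$\Gamma_X(\varphi(H))\to\Gamma_X(\varphi(K))$ is onto for every set $X$
and every homomorphism $\varphi\colon F_{\{a,b\}}\to F_X$.
\end{thm*}

\begin{proof}
Nothing cancels in an alternating product of words $b^i$ and
$ab^ja^{-1}$ with nonzero exponents, so $\{b,aba^{-1}\}$ is a basis of
$K$. Then $\{b,bbaba^{-1}\}$ is a basis too. Thus $H$ is a proper free
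factor of $K$, and the extension is not algebraic.

Put $u=\varphi(b)$ and $v=\varphi(baba^{-1})$, so that
$\varphi(H)=\langle uv\rangle$ and $\varphi(K)=\langle u,v\rangle$. If
$v=1$, these subgroups are equal and the morphism is the identity.
Otherwise, since $u^{-1}v=\varphi(a)\,u\,\varphi(a)^{-1}$, we have
\[
\|u^{-1}v\|=\|u\|<\|u\|+\|v\|,
\]
and the morphism is onto by Lemmas \ref{lem:words} and \ref{lem:graphs}.
\end{proof}

\section{Further examples}

The argument is not tied to the word $bbaba^{-1}$.

\begin{prop}\label{prop:positive}
Let $u,v\in F_X$ satisfy \eqref{eq:short}, and let $w$ be a product of
copies of $u$ and $v$ in which both occur. Then
$\Gamma_X(\langle w\rangle)\to\Gamma_X(\langle u,v\rangle)$ is onto.
\end{prop}

\begin{proof}
The last step in the proof of Lemma \ref{lem:words} shows that nothing
cancels in $pp$ or $qq$ either. So $c^{-1}wc$ is a concatenation of
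copies of $p$ and $q$ which is cyclically reduced. Repeat the proof of
Lemma \ref{lem:graphs} with $A=\langle w\rangle$ and with $\gamma$
spelling this word. The image of $\gamma$ again contains closed paths at
$Bc$ spelling $p$ and $q$, and the rest is unchanged.
\end{proof}

For example, let $\varphi\colon F_{\{a,b\}}\to F_X$ be injective, let
$n\geq2$ and $\varepsilon=\pm1$, and take $u=\varphi(b)$,
$v=\varphi(bab^{\varepsilon}a^{-1})$ and $w=u^{n-1}v$. Then $v\neq1$ and
$\|u^{-1}v\|=\|u\|$, so Proposition \ref{prop:positive} applies. Each of
the proper free factors $\langle b^nab^{\varepsilon}a^{-1}\rangle$ of
$\langle b,aba^{-1}\rangle$ therefore refutes Conjecture \ref{conj} and
both of its revisions.

We have used \eqref{eq:short} only as a sufficient condition. The
question raised in \cite{PP,Kol}, of describing algebraically all
extensions which are onto in every basis, is not settled here.

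\end{document}
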